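# The centres of the Brauer and Birman–Murakami–Wenzl algebras at singular parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the centre of the Brauer algebra in characteristic zero for every value of the parameter. Its dimension is independent of the parameter. It is generated by the odd power sums in the Jucys–Murphy elements and one further element, which interpolates the class of reflections in the orthogonal group. We determine exactly when this element is needed. We prove the corresponding results for Birman–Murakami–Wenzl (BMW) algebras with $q$ not a root of unity, and for partition algebras.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero. Let $\Lambda_n$ be the set of partitions of $n,n-2,n-4,\dots$, and write $\lambda'$ for the transpose of $\lambda$.

The Jucys–Murphy elements of the Brauer algebra $\mathrm{Br}_n(\delta)$ and their odd power sums are
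$$y_i=\tfrac{\delta-1}{2}+\sum_{j<i}(s_{ji}-e_{ji}),\qquad p_m=\sum_{i=1}^n y_i^{2m-1}\quad(m\ge1).$$
Here $s_{ji}$ is the transposition, and $e_{ji}$ the cup-cap diagram, on strands $j,i$.

We normalise $\mathrm{BMW}_n(q,t)$ by $g_i-g_i^{-1}=(q-q^{-1})(1-e_i)$ and $g_ie_i=t^{-1}e_i$, and put
$$y_1=t,\qquad y_{i+1}=g_iy_ig_i,\qquad p_m=\sum_{i=1}^n(y_i^m-y_i^{-m}).$$

A symmetric polynomial $f$ is *cancelling* if $f(u,-u,u_3,\dots,u_n)$ is independent of $u$. In the BMW case we use symmetric Laurent polynomials and the pair $(u,u^{-1})$. Cancelling polynomials in the $y_i$, such as the $p_m$, are central.

### Previous results

Nazarov [Na] showed that the $p_m$ generate the centre of $\mathrm{Br}_n(\delta)$ for generic $\delta$. Daugherty, Ram and Virk [DRV] computed the centres of the affine algebras. Milionis [Mi] showed that cancelling polynomials give the centre of the BMW algebra in most semisimple cases. For non-semisimple Brauer algebras, Shalile [Sh] gave an algorithm for computing a basis of the centre, and King, Martin and Parker [KMP] constructed central idempotents.

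Creedon [Cr] determined the centre of semisimple partition algebras and explicitly left the non-semisimple case open. Recently, Hirota [Hi] settled the problem for *walled* Brauer algebras at all parameters, and Giaquinto and Mastnak [GM] treated Temperley–Lieb algebras.

To my knowledge, neither the dimension of the centre nor a set of generators was known for general non-semisimple Brauer or BMW algebras.

### New results

Call a pair $(N,n)$ **exceptional** if $N$ is an even integer and one of the following holds:

- $N\ge4$ and $n>N/2$;
- $N=2$ and $n\notin\{0,1,3,5\}$;
- $N\le0$ and $n\ge4-N$.

For $I\subseteq\{1,\dots,n\}$, let $D_I$ be the sum of all Brauer diagrams in which every strand outside $I$ is an identity strand. Put
$$\omega_n=\sum_I(-1)^{|I|}\Bigg(\prod_{j=|I|}^{n-1}\Big(\frac\delta2+j\Big)\Bigg)D_I .$$

**Theorem A.** *Let $\delta_0\in k$.*

1. *The centre of $\mathrm{Br}_n(\delta_0)$ has dimension $|\Lambda_n|$. It is generated by the $p_m$ and $\omega_n$.*
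2. *If $(\delta_0,n)$ is not exceptional, the $p_m$ alone generate it.*
3. *If $(\delta_0,n)$ is exceptional, the cancelling polynomials in the $y_i$ form a proper subalgebra of it.*

*Moreover, over any commutative $\mathbb Q$-algebra and for any parameter, the centre is free of rank $|\Lambda_n|$ and is generated by the $p_m$ and $\omega_n$.*

In the semisimple algebra $\mathrm{BMW}_n(q,t)$ over $k(t)$, let $\omega_n$ be the central element acting on the simple module labelled by $\lambda$ as
$$\prod_{j=1}^n\big(q^{\lambda'_j-j}t^{-1}-q^{j-1-\lambda'_j}\big).$$

**Theorem B.** *Let $q,t_0\in k^\times$, with $q$ not a root of unity. The centre of $\mathrm{BMW}_n(q,t_0)$ has dimension $|\Lambda_n|$. It is generated by the $p_m$, unless $t_0\in\{q^{N-1},-q^{1-N}\}$ with $(N,n)$ exceptional.*

*In those cases the cancelling polynomials form a proper subalgebra of the centre. If $t_0=q^{N-1}$, then $\omega_n$ has no pole at $t=t_0$, and its specialisation and the $p_m$ generate the centre. If $t_0=-q^{1-N}$, the same holds with $q$ replaced by $-q^{-1}$ in the definition of $\omega_n$.*

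Theorem 1.1 of [Mi] is worded as an equivalence. Theorem B agrees with its sufficient conditions but shows that they are not necessary. For example, for $n=2$ and $t_0=q^{-3}$, the element $y_1y_2$ has distinct eigenvalues $1,q^{-4},q^{-8}$, so it generates the whole three-dimensional algebra.

**Theorem C.** *For every $\delta_0\in k$, the centre of the partition algebra $\mathcal A_{2n}(\delta_0)$ is generated by the supersymmetric power sums $\sum_{i=1}^n(X_{2i-1}^m-X_{2i}^m)$ in the Jucys–Murphy elements of [CDV]. Its dimension is the number of partitions of size at most $n$.*

### Method and credits

We apply the affinization principle that Creedon and De Visscher [CDV] develop for partition algebras, and which for Brauer algebras goes back to [Na]. A Jucys–Murphy element is treated as a variable decorating a strand. Cancelling power sums then give central elements, and closing a decorated strand gives a bubble. We deform the parameter over $k[[h]]$. The power sums bound the endomorphism rings of indecomposable objects from below, and the bubbles bound them from above. The two bounds coincide.

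Lifting to $k[[h]]$ follows [CO, CH]. The cup diagrams and translation arguments come from [Ma, CD, BS, ES], and the multiplicities in Theorem 7 recover known decomposition numbers [Ma, CD, RSo]. The polynomials in Lemma 8 are modelled on homology classes of two-row Springer fibres [SW]. The compression map in Lemma 10 is used for Temperley–Lieb algebras in [GM]. Averages over reflections appear in [Po].

## 2. The deformation

Let $R=k[[h]]$ and $K=k((h))$, with valuation $v$. Put
$$\delta=\delta_0-2h\quad\text{(Brauer)},\qquad t=t_0/(1+h)\quad\text{(BMW)}.$$
We treat both cases together. When two formulas are given, the second is for BMW.

Let $B_n$ be the resulting $R$-algebra. It is $R$-free, and $\bar B_n=B_n/hB_n$ is the algebra in Theorem A or B. We have $B_n=\operatorname{End}(V^{\otimes n})$ in the Brauer or Kauffman tangle category over $R$ (see [MW] for BMW). An *object* will mean a direct summand of some $V^{\otimes n}$ in the idempotent completion.

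We use three standard facts about generic parameters [W1, W2, Na, LR, BB, RS].

**(F1)** Over $K$ the category is split semisimple, with simple objects $L_\lambda$ indexed by all partitions. We have $L_\mu\otimes V=\bigoplus L_\nu$, summed over the *moves* $\mu\to\nu$ that add or remove one box. In particular $Z(K\otimes B_n)=K^{\Lambda_n}$.

**(F2)** The element $y_{n+1}$ commutes with $B_n$, so it acts on $P\otimes V$ for every summand $P$ of $V^{\otimes n}$. On $L_\nu\subset L_\mu\otimes V$ its eigenvalue is
$$b=\pm\big(\tfrac{\delta-1}2+c\big),\qquad\text{respectively}\qquad b=(tq^{2c})^{\pm1}.$$
Here $c$ is the content (column minus row) of the box, and the sign is $+$ when the box is added.

**(F3)** Closing the last strand gives the partial trace $\operatorname{End}(P\otimes V)\to\operatorname{End}(P)$, which is defined over $R$. It sends the projection onto $L_\nu\subset L_\mu\otimes V$ to the scalar $w(\mu,\nu)=\dim L_\nu/\dim L_\mu$, which equals
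$$(2b+1)\prod_{b'}\frac{b+b'}{b-b'},\qquad\text{respectively}\qquad\frac{(b-q^{-1})(b+q)}{b(q-q^{-1})}\prod_{b'}\frac{bb'-1}{b-b'} .$$
Here $b'$ runs over the eigenvalues of the other moves from $\mu$.

Endomorphisms of objects are integral over $R$. Hence $Z(B_n)\subseteq R^{\Lambda_n}$. Likewise, if $P_K=\bigoplus_{\mu\in Q}L_\mu$ is multiplicity-free, then $\operatorname{End}(P)\subseteq R^Q$. We regard such elements as functions on partitions.

Along a path of moves from $\varnothing$ to $\lambda$, the eigenvalues of the $y_i$ are those of the boxes of $\lambda$, together with cancelling pairs. So the value of a cancelling polynomial at $\lambda$ is computed from the boxes of $\lambda$.

**Lemma 1.** *For each $\lambda$ there is an indecomposable summand $T(\lambda)$ of $V^{\otimes|\lambda|}$ such that $T(\lambda)_K$ is $L_\lambda$ plus copies of $L_\mu$ with $|\mu|<|\lambda|$. Every indecomposable summand of $V^{\otimes n}$ is isomorphic to some $T(\lambda)$ with $\lambda\in\Lambda_n$. Every such $T(\lambda)$ with $\lambda\ne\varnothing$ occurs.*

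*Proof.* Let $J_n\subset B_n$ be the ideal generated by the cup-cap diagrams. The quotient $B_n/J_n$ is the symmetric group algebra or the Hecke algebra. It is a product of matrix algebras over $R$, indexed by $\lambda\vdash n$.

Since $R$ is complete, idempotents lift and Krull–Schmidt holds. So the conjugacy classes of primitive idempotents outside $J_n$ are indexed by $\lambda\vdash n$, and their images are the $T(\lambda)$. The image of an idempotent in $J_n$ is a summand of a sum of copies of $V^{\otimes(n-2)}$, and induction applies. Finally, the zigzag relation makes $V^{\otimes m}$ a summand of $V^{\otimes(m+2)}$ for $m\geq1$. ∎

## 3. Central elements from power sums

Let $A_n\subseteq Z(B_n)$ be the $R$-subalgebra generated by the $p_m$. Define
$$\xi_j(\lambda)=(\lambda'_j-j+1-\delta/2)^2,$$
respectively $\xi_j(\lambda)=\zeta+\zeta^{-1}$ with $\zeta=q^{2(\lambda'_j-j)+1}t^{-1}$.

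**Lemma 2.** *For $G\in R[u]$ and $M\ge n$, the function $\lambda\mapsto\sum_{j\le M}G(\xi_j(\lambda))$ lies in $A_n$.*

*Proof.* Adding a box with eigenvalue $b$ in column $j$ changes $\xi_j$ from $(b+\frac12)^2$ to $(b-\frac12)^2$, respectively from $qb+q^{-1}b^{-1}$ to $q^{-1}b+qb^{-1}$. The change in $G(\xi_j)$ is therefore a fixed $R$-linear combination of the $b^{2m-1}$, respectively of the $b^m-b^{-m}$. Sum over the boxes of $\lambda$. ∎

**Non-integral parameters.** Suppose $\delta_0\notin\mathbb Z$, respectively $t_0\notin\pm q^{\mathbb Z}$. Then $\xi_j(\lambda)\bmod h$ determines $\lambda'_j-j$. By interpolation and Lemma 2, $A_n$ contains the functions recording whether a given integer occurs among the $\lambda'_j-j$. Thus $A_n=R^{\Lambda_n}$. The algebra $\bar B_n$ is split semisimple with $|\Lambda_n|$ simple modules [W1, W2, RS], so the theorems hold for these parameters.

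**Integral parameters.** From now until Section 7, assume $\delta_0=N$, respectively $t_0=q^{N-1}$, with $N\in\mathbb Z$. This loses nothing. For $t_0=-q^m$ with $m$ odd, replace $q$ by $-q^{-1}$, which leaves the algebra unchanged. For $m$ even, use the symmetry $(g_i,q,t)\mapsto(-g_i,-q,-t)$, which negates every $y_i$.

Represent $\lambda$ by *beads* at the sites
$$\beta_j(\lambda)=\lambda'_j-j+1-N/2\in\mathbb Z+N/2\qquad(j\ge1).$$
A move takes a bead from $\beta$ to a vacant site $\beta'=\beta\pm1$. Its *residue* is $a=(\beta^2-\beta'^2)/2$. By (F2), its eigenvalue is
$$b=a\mp h,\qquad\text{respectively}\qquad b=q^{2a}(1+h)^{\mp1}.\tag{1}$$

A *position* is a site $i\ge0$. The *pattern* $o=o_\lambda$ is the function on positions given by $o(i)=\#\{j:|\beta_j|=i\}$. Changing finitely many values of a pattern gives another pattern, provided we preserve their sum and the bounds $0\le o(0)\le1$ and $0\le o(i)\le2$.

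Position $i$ is *active* if $o(i)=1$. List the active positions as $i_1<i_2<\cdots$. For $i_r>0$, let $\sigma_r(\lambda)=\pm1$ be the sign of the bead at $\pm i_r$. Almost all these signs are $-$. If $i_1=0$, choose $\sigma_1(\lambda)$ so that the total number of plus signs is even.

Conversely, a pattern $o$ and a sign sequence $\sigma$, almost all of whose entries are $-$, determine a partition $[o,\sigma]$. Here $\sigma_1$ is ignored if $i_1=0$. For fixed $o$,
$$|[o,\sigma]|=\text{constant}+\sum_{\sigma_r=+}2i_r.\tag{2}$$

The *parity* of $\sigma$ is the parity of its number of plus signs. A *class* consists of the members of $\Lambda_n$ with a given pattern. A *sector* consists of those with a given pattern and parity. Put
$$x_r(\lambda)=h\,\sigma_r(\lambda).$$

**Lemma 3.** *For each class $C$, the algebra $A_n$ contains the indicator function $1_C$, and contains $x_r1_C$ whenever $i_r>0$.*

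*Proof.* We have $\xi_j(\lambda)=\xi(\beta_j)$, where
$$\xi(\beta)=(\beta+h)^2,\qquad\text{respectively}\qquad\xi(\beta)=q^{2\beta}(1+h)+q^{-2\beta}(1+h)^{-1}.$$
In both cases $\xi(\beta)\equiv\xi(\beta')\pmod h$ exactly when $|\beta|=|\beta'|$. Also $v(\xi(i)-\xi(-i))=1$ for $i>0$.

Fix a position $i$ and take $M$ large. By the Chinese remainder theorem, some $G\in R[u]$ equals $1$ at $\xi(\pm i)$ and $0$ at the finitely many other values occurring in Lemma 2. So $\lambda\mapsto o_\lambda(i)$ lies in $A_n$. These integer-valued functions separate the classes, so $1_C\in A_n$.

For $i=i_r>0$, apply Lemma 2 to $uG(u)$. On $C$ it gives
$$\xi(\sigma_ri)=\tfrac12\big(\xi(i)+\xi(-i)\big)+\tfrac12\sigma_r\big(\xi(i)-\xi(-i)\big).$$
This is a constant plus a unit times $x_r$. ∎

## 4. Endomorphism rings from bubbles

### Cup diagrams

Given a sign sequence $\sigma$, match signs as brackets, with $-$ opening and $+$ closing. The matched pairs are the *plain cups*. The unmatched signs read $+\cdots+--\cdots$. Join the unmatched plus signs in consecutive pairs from the left, giving the *marked cups*. The remaining places are *rays*.

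Let $d(\sigma)$ be the number of cups. Let $\Sigma(\sigma)$ be the set of $2^{d(\sigma)}$ sequences obtained by negating both ends of any subset of the cups. These sequences all have the same parity. Set
$$Q(\lambda)=\{[o_\lambda,\tau]:\tau\in\Sigma(\sigma(\lambda))\}.$$
By (2), every other member of $Q(\lambda)$ is smaller than $\lambda$, and $Q(\lambda)$ lies in the sector of $\lambda$.

### Translation

For an object $P$, the Chinese remainder theorem decomposes $P\otimes V$ according to the eigenvalues (1) modulo $h$. Write $P\otimes V=\bigoplus_a\theta_aP$. Over $K$, the operation $\theta_a$ performs all moves of residue $a$.

Say that $P$ *has depth $d$* if $P_K=\bigoplus_{\mu\in Q}L_\mu$ is multiplicity-free and there are $c_\mu\in K$, all of valuation $-d$, such that
$$\sum_{\mu\in Q}c_\mu f(\mu)\in R\qquad\text{for all }f\in\operatorname{End}(P).\tag{3}$$

**Lemma 4.**

1. *Let $\mu\to\nu$ have residue $a$, and suppose that no other move from $\mu$ has residue $-a$. Let $l$ be the number of other moves from $\mu$ of residue $a$. Then $v(w(\mu,\nu))$ is $1-l$ if $a=-\frac12$, and is $-l$ otherwise.*
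2. *Suppose $P$ has depth $d$ and $(\theta_aP)_K$ is multiplicity-free. Suppose $v(w)=-d'$ for all moves of residue $a$ from constituents of $P_K$. Then $\theta_aP$ has depth $d+d'$.*

*Proof.* For the first part, substitute (1) into (F3). The numerators in the product are units. A denominator $b-b'$ has valuation $1$ if the residues agree, and is a unit otherwise. The prefactor has valuation $1$ if $a=-\frac12$, and is a unit otherwise.

For the second part, apply (3) to the partial trace of $f\in\operatorname{End}(\theta_aP)$. The new coefficients are $c_\nu=c_\mu w(\mu,\nu)$. ∎

Let $\Sigma$ be a set of $2^d$ sign sequences of equal parity. Say that $(o,\Sigma)$ is *realised* if some object $P$ of depth $d$ has $P_K=\bigoplus_{\sigma\in\Sigma}L_{[o,\sigma]}$. Call $\Sigma$ *good* if $(o,\Sigma)$ is realised for every pattern $o$.

**Lemma 5.**

1. *The set $\{(-,-,\dots)\}$ is good.*
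2. *If $\Sigma$ is good and $r\geq1$, so is the set obtained by inserting either $(-,+)$ or $(+,-)$ into each sequence as new entries $r,r+1$.*
3. *If $\Sigma$ is good, so is the set $\Sigma^*$ obtained by negating the first entry of each sequence.*

*Proof.* We first describe *sliding*. Suppose $o'$ is obtained from $o$ by exchanging the values at two adjacent positive positions, exactly one of which is active. There is exactly one move between these two positions from $[o,\sigma]$, and it leads to $[o',\sigma]$. Its residue is independent of $\sigma$ and has absolute value at least $1$. By Lemma 4, if $(o,\Sigma)$ is realised, then so is $(o',\Sigma)$. Sliding is reversible.

*Part 1.* The partition $\lambda=[o,(-,-,\dots)]$ is the unique smallest one with pattern $o$. By Lemma 3, all constituents of the indecomposable object $T(\lambda)$ have pattern $o$. Hence $T(\lambda)_K=L_\lambda$, and $T(\lambda)$ has depth $0$.

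*Part 2.* Let $o$ be the target pattern. By sliding, assume $i_{r+1}=i_r+1$. Define a pattern $o^-$ and a residue $a$ as follows.

- If $i_r>0$, change the values at $(i_r,i_r+1)$ to $(2,0)$, and put $a=-i_r-\frac12$.
- If $i_r=0$, change the values at $(0,1)$ to $(0,2)$, and put $a=\frac12$.

Let $P$ realise $(o^-,\Sigma)$. Each constituent has two moves of residue $a$ and none of residue $-a$. These two moves produce exactly the two insertions. By Lemma 4, $\theta_aP$ has depth $d+1$, as required.

*Part 3.* If $i_1=0$ there is nothing to prove. Otherwise slide $i_1$ to $\frac12$ or $1$, and let $P$ realise $(o,\Sigma)$.

If $i_1=\frac12$, each constituent has a unique move of residue $0$, and this move negates $\sigma_1$. So $\theta_0P$ realises $(o,\Sigma^*)$.

Suppose $i_1=1$. Each constituent has one move of residue $\frac12$, taking its bead at $\pm1$ to $0$, and none of residue $-\frac12$. The resulting partitions are distinct, because $\Sigma$ has constant parity. Each of them has two moves of residue $-\frac12$ and none of residue $\frac12$. By Lemma 4, all the corresponding scalars $w$ are units. Thus $P'=\theta_{-1/2}\theta_{1/2}P$ has depth $d$, and its constituents are indexed by $\Sigma\sqcup\Sigma^*$.

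The cup and cap, composed with the projection onto and inclusion of $\theta_{1/2}P$, give morphisms
$$P\longrightarrow(\theta_{1/2}P)\otimes V\longrightarrow P.$$
Their composite is a bubble whose values are the units $w(\mu,\nu)$. It is invertible in $\operatorname{End}(P)$, since it satisfies a monic polynomial over $R$ with unit constant term.

Among the summands $\theta_a\theta_{1/2}P$, only $P'$ has constituents of pattern $o$. So both morphisms factor through $P'$, and $P'\cong P\oplus P''$. Restricting (3) to $\operatorname{End}(P'')$ shows that $P''$ realises $(o,\Sigma^*)$. ∎

**Lemma 6.** *Every $\Sigma(\sigma)$ is good.*

*Proof.* Induct on $d(\sigma)$. If $\sigma$ has a plain cup, it has one with adjacent ends. Deleting those two entries leaves the other cups unchanged, so Lemma 5(2) applies.

Otherwise $\sigma=(+^m,-,-,\dots)$. For $m\le1$, use parts 1 and 3 of Lemma 5. For $m\ge2$, negating the first entry turns the first marked cup into a plain cup and leaves the others unchanged. Apply the previous case and Lemma 5(3). ∎

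**Theorem 7.** *Let $s_1,\dots,s_d$ be the right ends of the cups of $\sigma(\lambda)$. Then $T(\lambda)_K=\bigoplus_{\mu\in Q(\lambda)}L_\mu$, and inside $R^{Q(\lambda)}$ we have*
$$\operatorname{End}T(\lambda)=R[x_{s_1},\dots,x_{s_d}]\cong R[z_1,\dots,z_d]/(z_1^2-h^2,\dots,z_d^2-h^2).$$

*Proof.* Let $P$ realise $(o_\lambda,\Sigma(\sigma(\lambda)))$. Put $E=\operatorname{End}(P)$ and $E_0=R[x_{s_1},\dots,x_{s_d}]$. Right ends of cups have positive positions. So Lemma 3, applied to a tensor power containing $P$, gives $E_0\subseteq E$.

The form $\langle f,g\rangle=\sum c_\mu f(\mu)g(\mu)$ is $R$-valued on $E$. The squarefree monomials in the $x_{s_j}$ form a basis of $E_0$. Their matrix of values is the $d$-th Kronecker power of $\left(\begin{smallmatrix}1&1\\h&-h\end{smallmatrix}\right)$, whose determinant has valuation $d2^{d-1}$. Their Gram determinant therefore has valuation
$$2\cdot d2^{d-1}-d\,2^d=0.$$
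So $E_0$ is a self-dual lattice. Since $\langle E,E_0\rangle\subseteq R$, we get $E=E_0$.

This ring is local, so $P$ is indecomposable. Its largest constituent is $L_\lambda$, so $P\cong T(\lambda)$ by Lemma 1. ∎

## 5. The centre

For a sign sequence $\sigma$, define a polynomial in variables $u_1,u_2,\dots$ by
$$\Psi_\sigma=\prod_{\text{plain cups }r<s}(u_s-u_r)\prod_{\text{marked cups }r<s}(u_s+u_r).$$

**Lemma 8.** *The $\Psi_\sigma$, for $\sigma$ of a fixed parity, are linearly independent over $k$.*

*Proof.* The diagram of $\sigma$ is crossingless, with no ray under a cup. Call a cup *exposed* if it lies to the left of all rays and is not nested in another cup. Only exposed cups can be marked. The marked diagram determines every sign except that of the first ray, and the parity determines that one. So it suffices to prove independence for all crossingless diagrams with arbitrary markings of their exposed cups.

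For each underlying unmarked diagram, make the invertible change from $\{u_s-u_r,\,u_s+u_r\}$ to $\{u_r,u_s\}$ on every exposed cup. We obtain the polynomials
$$\Psi'=\prod_{\text{exposed cups}}u_{\text{chosen end}}\prod_{\text{other cups }r<s}(u_s-u_r).$$
Consider finitely many of these, and take $M$ beyond all their cups. For a squarefree monomial $u^S$, put
$$H_S(p)=p-2|S\cap[1,p]|,\qquad \operatorname{wt}(S)=\sum_{p\le M}|H_S(p)|.$$

Suppose $u^S$ occurs in $\Psi'$. Each ray at a place $\le p$ contributes $+1$ to $H_S(p)$. A cup with $r\le p<s$ contributes $+1$ if $s\in S$, and $-1$ if $r\in S$. Other cups contribute $0$. Hence $|H_S(p)|\le D(p)$, where $D(p)$ counts these rays and cups.

Equality holds for all $p$ for exactly one monomial $u^{S^*}$ of $\Psi'$. A cup nested in an exposed cup must use the same side as that exposed cup, and a cup to the right of a ray must use its right end. So $u^{S^*}$ is the unique monomial of largest weight in $\Psi'$.

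The set $S^*$ determines $D=|H_{S^*}|$. The descents of $D$ are the right ends of the cups, and these determine the unmarked diagram. Then $S^*$ also determines the chosen ends. Thus distinct $\Psi'$ have distinct leading monomials, which proves independence. ∎

With the notation of Theorem 7, define a functional on $K^{\Lambda_n}$ for each $\lambda\in\Lambda_n$:
$$\varphi_\lambda(f)=(2h)^{-d}\sum_{\mu\in Q(\lambda)}\sigma_{s_1}(\mu)\cdots\sigma_{s_d}(\mu)\,f(\mu).$$
This is the coefficient of $x_{s_1}\cdots x_{s_d}$ in $f|_{Q(\lambda)}$.

Let $A_n^+\subseteq R^{\Lambda_n}$ be the $R$-algebra generated by the functions $1_\Gamma$ and $x_r1_\Gamma$, for all sectors $\Gamma$ and all $r\geq1$.

**Theorem 9.** *We have*
$$Z(B_n)=A_n^+=\{f\in K^{\Lambda_n}:\varphi_\lambda(f)\in R\text{ for all }\lambda\in\Lambda_n\}.$$

*Proof.* On $Q(\lambda)$, each $1_\Gamma$ is constant, and each $x_r$ is either a constant $\pm h$ or one of the $\pm x_{s_j}$. By Theorem 7, every element of $A_n^+$ therefore restricts to an endomorphism over $R$ of each indecomposable summand of $V^{\otimes n}$. Hence $A_n^+\subseteq Z(B_n)$.

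For $f\in Z(B_n)$ and $\lambda\ne\varnothing$, Lemma 1 and Theorem 7 give $\varphi_\lambda(f)\in R$. Also $\varphi_\varnothing(f)=f(\varnothing)\in R$ when $n$ is even.

The map $\Phi=(\varphi_\lambda)_\lambda$ is triangular with respect to size, with nonzero diagonal, so it is injective. It remains to prove $\Phi(A_n^+)=R^{\Lambda_n}$. By Nakayama's lemma, it suffices to show that the $\varphi_\lambda\bmod h$ are linearly independent on $A_n^+$. We may work in one sector $\Gamma$.

Put $x_S=1_\Gamma\prod_{r\in S}x_r$, and let $\lambda\in\Gamma$. The sum defining $\varphi_\lambda(x_S)$ vanishes unless $S$ contains exactly one end of each cup. In that case it is a product of the following factors:

- $\pm h$ for each ray in $S$;
- $-1$ for each left end of a plain cup in $S$;
- $+1$ for each other element of $S$.

Therefore
$$\sum_S\big(\varphi_\lambda(x_S)\bmod h\big)\,u^S=\Psi_{\sigma(\lambda)},$$
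and Lemma 8 completes the proof. ∎

We next show that no new central elements appear at $h=0$.

**Lemma 10.** *We have $Z(\bar B_n)=Z(B_n)/hZ(B_n)$, and this has dimension $|\Lambda_n|$.*

*Proof.* The quotient $B_n/Z(B_n)$ is torsion-free, and $Z(B_n)$ has rank $|\Lambda_n|$. So $Z(B_n)/hZ(B_n)$ is a subspace of $Z(\bar B_n)$ of dimension $|\Lambda_n|$. We prove $\dim Z(\bar B_n)\le|\Lambda_n|$ by induction. For $n\le2$ we have $\dim\bar B_n=|\Lambda_n|$.

For $n\ge3$, the idempotent $\varepsilon=e_{n-1}e_{n-2}$ generates the ideal $\bar J_n$, and $\varepsilon\bar B_n\varepsilon\cong\bar B_{n-2}$. This holds even when the loop parameter is zero. We obtain a map $Z(\bar B_n)\to Z(\bar B_{n-2})$, $z\mapsto z\varepsilon$. It suffices to bound the dimension of its kernel by the number of partitions of $n$.

Let $z$ lie in the kernel, so $z\bar J_n=0$. For each $\lambda\vdash n$, let $f_\lambda\in\bar B_n$ be the reduction of an idempotent with image $T(\lambda)$. Every primitive idempotent lies in $\bar J_n$ or is conjugate to some $f_\lambda$. So $z$ is determined by the elements $zf_\lambda$.

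By Theorem 7,
$$f_\lambda\bar B_nf_\lambda\cong k[z_1,\dots,z_d]/(z_1^2,\dots,z_d^2).$$
Its quotient by $f_\lambda\bar J_nf_\lambda$ is $k$, so this ideal is the maximal ideal. Thus $zf_\lambda$ lies in the socle, which is one-dimensional. ∎

This proves the dimension statements in Theorems A and B.

## 6. Generators

**Lemma 11.** *In the Brauer algebra, $\omega_n$ is central and acts on $L_\lambda$ by $\prod_{j=1}^n(\delta/2+j-1-\lambda'_j)$.*

*Proof.* Both assertions are polynomial in $\delta$. We may therefore take $\delta$ to be a large odd integer and use the faithful action on $(\mathbb R^\delta)^{\otimes n}$.

For a uniformly distributed unit vector $\mathbf v$, the mean of $(\mathbf v\mathbf v^{T})^{\otimes l}$ is the sum of all Brauer diagrams on $l$ strands, divided by $\delta(\delta+2)\cdots(\delta+2l-2)$. Expanding gives
$$\omega_n=\prod_{j=1}^n(\delta/2+j-1)\cdot\mathbb E\big[(1-2\mathbf v\mathbf v^T)^{\otimes n}\big].$$
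The mean is an average over the conjugacy class of a reflection $\gamma\in O(\delta)$. It commutes with the Brauer algebra and acts on the $\lambda$-isotypic component by $\chi_\lambda(\gamma)/\chi_\lambda(1)$.

The element $-\gamma\in SO(\delta)$ has all rotation angles equal to $\pi$, and $\chi_\lambda(-\gamma)=(-1)^{|\lambda|}\chi_\lambda(\gamma)$. Put $\rho_i=\delta/2-i$ and $l_i=\lambda_i+\rho_i$ for $i\le(\delta-1)/2$. At angles $\pi-\phi_j$, Weyl's character formula reads
$$(-1)^{|\lambda|}\det(\cos l_i\phi_j)\big/\det(\cos\rho_i\phi_j).$$
Letting $\phi\to0$ gives $\chi_\lambda(\gamma)=\prod_{i<j}(l_i^2-l_j^2)/(\rho_i^2-\rho_j^2)$. Dividing by Weyl's dimension formula and telescoping along rows and columns, we get
$$\frac{\chi_\lambda(\gamma)}{\chi_\lambda(1)}=\prod_i\frac{\rho_i}{l_i}=\prod_{\text{boxes}}\frac{\delta/2+c-1}{\delta/2+c}=\prod_{j=1}^n\frac{\delta/2+j-1-\lambda'_j}{\delta/2+j-1}.\qquad∎$$

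Let $m(\lambda)$ be the number of positive active positions with sign $+$.

**Lemma 12.** *Let $N$ be even. Then $(N,n)$ is exceptional if and only if some $\lambda\in\Lambda_n$ satisfies $m(\lambda)>o_\lambda(0)$. In that case $\lambda$ can be chosen with $o_\lambda(0)=0$.*

*Proof.* Suppose $N=2l\ge4$. A positive bead requires $\lambda'_1\ge l+1$. The columns of lengths $l+1$ and $l+2$ have $m=1$ and $o(0)=0$.

Suppose $N=2$, so $\beta_j=\lambda'_j-j$. The partitions with $\lambda'=(2)$ and $\lambda'=(3,3,1)$ have $m=1$ and $o(0)=0$. They cover even $n\ge2$ and odd $n\ge7$. Two positive beads require $|\lambda|\ge6$. If there is exactly one positive bead $i$ and $0$ is vacant, then $\lambda'=(i+1,1^l)$ for some $l\geq0$. The only vacant negative site is then $-l-1$, so $i$ is active only when $|\lambda|=2i$. Thus no example exists for $n\in\{0,1,3,5\}$.

Suppose $N=-2l\le0$. The vacant sites are $l+j-\lambda_j$ for $j\ge1$. The inequality $m(\lambda)>o_\lambda(0)$ forces two vacant sites $\le0$. Hence $\lambda_2\ge l+2$ and $|\lambda|\ge2l+4$. The partitions $(l+2,l+2)$ and $(l+3,l+2)$ have $m=1$ and $o(0)=0$. ∎

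### Proof of Theorems A and B

By Theorem 9 and Lemma 10, generators of $A_n^+$ reduce to generators of $Z(\bar B_n)$.

*Odd $N$.* All positions are positive and every $2i_r$ is odd. By (2), each class is a single sector. Lemma 3 gives $A_n=A_n^+$.

*Even $N$, not exceptional.* By Lemma 12, a class with $o(0)=0$ is a singleton. A class with $o(0)=1$ is a single sector on which $m(\lambda)\le1$. On such a class,
$$x_1+h=\sum_{r\ge2}(x_r+h),$$
and the sum is finite. Lemma 3 again gives $A_n=A_n^+$.

*Exceptional pairs: generation.* Put $\eta(\beta)=\beta+h$, respectively $\eta(\beta)=q^\beta(1+h)-q^{-\beta}$. Then $\eta(0)=h$. For $i>0$, the elements $\eta(-i)$ and $-\eta(i)$ are units that agree modulo $h$.

Up to a constant unit, $\omega_n(\lambda)=\prod_{j\le n}\eta(\beta_j)$. Since $n>-N/2$, the beads with $j>n$ are nonzero and independent of $\lambda\in\Lambda_n$. Up to another constant unit, we may therefore take the product over all beads in a large interval $[-M,M]$.

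Fix a class $C$. Doubly occupied positions contribute constant units. A positive active position contributes
$$\eta(\sigma_ri_r)=-\sigma_r(\alpha_r+\alpha_r'x_r),\qquad\alpha_r\in R^\times,\ \alpha'_r\in R.$$
The factor $\alpha_r+\alpha'_rx_r$ is invertible in $A_n1_C$, by Lemma 3 and because $x_r^2=h^2$. Hence, on $C$,
$$\omega_n=h^{o(0)}(-1)^{m(\lambda)}\cdot(\text{a unit of }A_n1_C).$$

If $o(0)=0$, adjoining $(-1)^{m(\lambda)}$ amounts to adjoining the indicators of the sectors in $C$. If $o(0)=1$, then $h(-1)^{m(\lambda)}=-x_1$. These are exactly the generators of $A_n^+$ not supplied by Lemma 3. Thus $A_n[\omega_n]=A_n^+$. In particular $\omega_n\in B_n$, which is the regularity assertion of Theorem B.

*Exceptional pairs: properness.* By Lemma 12, choose $\lambda\in\Lambda_n$ with $o_\lambda(0)=0$ and a bead at an active position $i>0$. Move that bead to $-i$, obtaining $\mu\in\Lambda_n$.

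The boxes of $\lambda/\mu$ have residues $\pm\frac12,\dots,\pm(i-\frac12)$. So every cancelling polynomial takes equal values at $\lambda$ and $\mu$ modulo $h$. But $\lambda$ and $\mu$ lie in different sectors. The indicator of the sector of $\lambda$ therefore gives an element of $Z(\bar B_n)=Z(B_n)/hZ(B_n)$ that is not a cancelling polynomial.

*Arbitrary $\mathbb Q$-algebras.* The centre of the Brauer algebra over $\mathbb Q[\delta]$ is the kernel of the matrix of commutators with the generators. We have shown that this matrix has the same rank over the fraction field and over every residue field. Its cokernel is therefore free, and its kernel commutes with every base change. The subalgebra generated by the $p_m$ and $\omega_n$ surjects onto every fibre of this kernel, so it is the whole kernel. ∎

## 7. The partition algebra

We prove Theorem C. Work in the partition category over $R$, with $\delta=\delta_0+h$. Its simple objects $L_\lambda$ over $K$ and its indecomposable objects $T(\lambda)$ over $R$ are again indexed by partitions. Lemma 1 holds with $\Lambda_n$ replaced by $\{\lambda:|\lambda|\le n\}$.

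We use the following results of Comes and Ostrik [CO, §§3, 5]. Call two partitions equivalent if their sequences
$$(\delta_0-|\lambda|,\ \lambda_1-1,\ \lambda_2-2,\ \dots)$$
agree up to permutation. Each equivalence class is a singleton or a chain $\lambda^0,\lambda^1,\dots$ of strictly increasing size. For $i\ge1$ we have $T(\lambda^i)_K=L_{\lambda^i}\oplus L_{\lambda^{i-1}}$. All other $T(\lambda)_K$ are simple.

Let $A$ be the $R$-algebra generated by the supersymmetric power sums. It is central by [CDV, §3.2]. For large integers $\delta$, the eigenvalues of $X_{2i-1}$ and $X_{2i}$ are the contents of the boxes removed and added at step $i$ of a path from $(\delta)$ to $(\delta-|\lambda|,\lambda)$; see [HR] and [CDV, §2.4]. Telescoping along rows, as in Lemma 2, shows that $A$ contains
$$\lambda\longmapsto G(\delta-|\lambda|)+\sum_{j=1}^nG(\lambda_j-j)\qquad(G\in R[u]).$$

As in Lemma 3, $A$ therefore contains both the number and the sum of those arguments of $G$ having any given residue modulo $h$. The numbers give the indicators of the equivalence classes. On the class of $\lambda$, the sum for the residue $\delta_0-|\lambda|$ is a constant plus $h1_{\{\lambda\}}$, because the sizes within a class are distinct. So $A$ contains every $R$-valued function that is constant modulo $h$ on each class.

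Conversely, every central element has this property, because each $\operatorname{End}T(\lambda^i)$ is local. Hence $A$ is the centre over $R$.

Finally, the proof of Lemma 10 applies with $n-1$ in place of $n-2$. For $n\ge2$, take $\varepsilon$ to be the idempotent joining the last two strands into one block. It generates the ideal spanned by the non-permutation diagrams, and its corner algebra is $\mathcal A_{2n-2}(\delta_0)$. Each local algebra $\operatorname{End}T(\lambda)/(h)$ has residue field $k$ and dimension at most $2$, so its socle is one-dimensional. The base cases $n=0,1$ have dimensions $1,2$.

Thus the centre of $\mathcal A_{2n}(\delta_0)$ is $A/hA$, and it has the stated dimension. ∎
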